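\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Real}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Half-space traces and nonlinear Knudsen layers for the Landau equation with Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the steady half-space problem for the nonlinear Landau equation with Coulomb interaction, near a Maxwellian with an arbitrary Mach number. The inflow data which generate a boundary layer form an analytic manifold of codimension $0$, $1$, $4$ or $5$. The layers reach their limit at least like $e^{-\eta\sqrt{x}}$, and they are nonnegative when the data are. The estimates stay uniform as the drift velocity decreases to zero, which provides steady evaporation flows from a wall at rest. The proof builds on Nier's treatment of the Kramers-Fokker-Planck operator on a half-line.
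\end{abstract}

\noindent\textbf{MSC2010: 35Q20, 35H10, 76P05, 82C40, 46B70}\\
\noindent\textbf{Keywords:} Landau equation, Knudsen layer, Milne problem, evaporation, trace theorem, interpolation.

\tableofcontents

\section{Introduction}

\subsection{Motivations}

Within a few mean free paths of a wall, a gas or a plasma is out of local equilibrium. Which distributions emitted by the wall can be joined to a given Maxwellian by a steady solution of the kinetic equation in a half-space? The answer supplies the boundary conditions of the fluid equations and the laws of evaporation and condensation (see \cite{Son}\cite{BGS}). The situation is the following.
\begin{itemize}
\item For hard spheres, the linearized problem was solved in \cite{BCN} and \cite{CGS}. The number of solvability conditions depends only on the Mach number, as Cercignani had conjectured. Ukai, Yang and Yu \cite{UYY} constructed the nonlinear layers for Mach numbers different from $0$ and $\pm1$. The exceptional values and the transitions between regimes are studied in \cite{Gol}\cite{LiYu}\cite{BeGo}.
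\item Hard and soft potentials with an angular cut-off are treated in \cite{CLY} and \cite{WYY}. These nonlinear results rest on Grad's splitting of the collision operator into a multiplication and a compact part. No such splitting is available for long-range forces.
\item For the Landau equation, the boundary value problems of \cite{GHJO}\cite{DLSS}\cite{CaMi}\cite{KiSe} are set in bounded domains. Linear half-space problems with a diffusion in velocity have a long history (see \cite{BaGr}\cite{Bea}\cite{GMP}). To my knowledge, no nonlinear Knudsen layer has been constructed for the Landau equation, at any Mach number.
\item For the Kramers-Fokker-Planck operator $p\partial_q+\mathcal{O}$ on a half-line, Nier \cite[Section~2]{Nie} builds a scale of spaces from the self-adjoint operator $(\frac12+\mathcal{O})^{-1}p$. He shows that the flux space $L^2(|p|dp)$ is the midpoint of this scale, deduces the trace theorem for functions of finite energy, and expresses boundary conditions with the reflection $p\to-p$. Sharp trace theorems in higher dimension were recently proved by Niebel and Valentini \cite{NiVa}.
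\end{itemize}
We answer the question near equilibrium for the Coulomb interaction. The idea taken from \cite{Nie} is to place the energy theory of the half-line in the middle of an interpolation scale. The flux space turns out to miss, by a logarithm, what the nonlinearity requires. An arbitrarily small displacement along the scale is enough to recover it.

\subsection{The problem}

Velocities are written $v=(v_1,v')\in\rz\times\rz^2$, and $\jv=(1+|v|^2)^{1/2}$. The collision operator is
\[
Q(F,G)=\nabla_v\cdot\big[(\mathbf{a}*F)\nabla_vG-(\mathbf{b}*F)G\big],\quad
\mathbf{a}(z)=\frac{|z|^2\mathrm{Id}-z\otimes z}{|z|^3},\quad \mathbf{b}(z)=-\frac{2z}{|z|^3}.
\]
We look for $F(x,v)$, $x>0$, such that
\begin{equation}\label{eq.F}
v_1\partial_xF=Q(F,F),\qquad F(0,v)=F_b(v)\ \text{for}\ v_1>0,\qquad \lim_{x\to\infty}F=\mu,
\end{equation}
where $\mu$ is a Maxwellian. The scalings $F\mapsto\lambda F(\lambda\nu x,\nu v)$ and the translations in $v'$ reduce the general case to
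\[
\mu(v)=(2\pi)^{-3/2}e^{-|\tilde v|^2/2},\qquad \tilde v=v-ue_1,\qquad u\in\rz .
\]
The speed of sound is $c=\sqrt{5/3}$. With $F=\mu+\sqrt\mu f$ and $F_b=\mu+\sqrt\mu g$, the problem reads
\begin{equation}\label{eq.f}
v_1\partial_xf+Lf=\Gamma(f,f),\qquad f(0,v)=g(v)\ \text{for}\ v_1>0,
\end{equation}
where $\Gamma(f,h)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu h)$ and $Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)$.

The scalar product of $L^2(\rz^3)$, and the duality products which extend it, are denoted by $\langle\,,\,\rangle$. Let $\Pi$ be the orthogonal projection on
\[
N=\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu,
\]
and set $f^\perp=f-\Pi f$. The operator $\Pi v_1$ on $N$ has an orthonormal basis of eigenvectors $\psi_1,\dots,\psi_5$, with eigenvalues $u+c_j$. They are the normalizations of
\[
\Big(\tilde v_1\pm\frac{|\tilde v|^2}{\sqrt{15}}\Big)\sqrt\mu\quad(c_j=\pm c),\qquad
v_2\sqrt\mu,\ \ v_3\sqrt\mu,\ \ (|\tilde v|^2-5)\sqrt\mu\quad(c_j=0).
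\]
The number $\kappa$ of nonnegative eigenvalues is constant on four intervals. On each of them we fix a subspace $N_*\subset N$ of dimension $\kappa$:
\begin{equation}\label{eq.table}
\begin{array}{c|c|c}
u & \kappa & N_*\\ \hline
(-\infty,-c) & 0 & \{0\}\\
{[-c,0)} & 1 & \rz\,(\tilde v_1+|\tilde v|^2/\sqrt{15})\sqrt\mu\\
{[0,c)} & 4 & \mathrm{span}\{1,v_2,v_3,|\tilde v|^2\}\sqrt\mu\\
{[c,+\infty)} & 5 & N
\end{array}
\end{equation}
In all cases $\langle v_1\psi,\psi\rangle\geq0$ for $\psi\in N_*$.

The functional spaces do not depend on $u$. For a vector $X$, set
\[
|X|_v^2=\jv^{-3}\big(|X|^2+|v\wedge X|^2\big).
\]
The energy space $\cH$, the flux space $\cT$ and the spaces $\cY_\alpha$, $0<\alpha<1$, are given by the norms
\begin{gather*}
\|f\|_{\cH}^2=\int_{\rz^3}|\nabla f|_v^2+\jv^{-1}|f|^2\,dv,\qquad \|f\|_{\cT}^2=\int_{\rz^3}|v_1||f|^2\,dv,\\
\|f\|_{\cY_\alpha}^2=\int_{\rz^3}|v_1|^\alpha e^{-|v|^2/4}|f|^2\,dv .
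\end{gather*}
The dual of $\cH$ is $\cH'$. For an interval $I$ and $1<r<\infty$, we use the Banach space
\[
\cE_r(I)=\{f\in L^r(I;\cH)\,,\ v_1\partial_xf\in L^r(I;\cH')\},\qquad \cE_r=\cE_r(\rz_+).
\]
The case $r=2$ is the analogue of the space $\cE_I$ of \cite{Nie}. The data and the solutions are real-valued and lie respectively in
\begin{gather*}
\cB=\{g\,,\ e^{|v|^2/8}g\in H^1(\{v_1>0\})\},\\
\cX=\{f\,,\ wf\in\cE_2\cap\cE_r\},\qquad w(x,v)=\exp\big(\eta\sqrt{x+\jv^4}\,\big),
\end{gather*}
with their natural norms. The parameters $r>2$ and $\eta>0$ are chosen in the proof. By restriction to $\{v_1>0\}$, $N$ is a subspace of $\cB$. A solution of \eqref{eq.f} is an element of $\cX$ which satisfies the equation in $L^2(\rz_+;\cH')$ and the boundary condition in the sense of the traces of Proposition~\ref{pr.trace}.

\medskip
\noindent\textbf{Convention:} The velocity $u$ ranges over a compact subset $K$ of one of the four intervals of \eqref{eq.table}. The set $K$ may contain the left endpoint $-c$, $0$ or $c$. All constants are uniform with respect to $u\in K$.

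\subsection{Main results}

\begin{theorem}\label{th.main}
There exist $r>2$ and $\eta,\varepsilon_0,\varepsilon_1,C>0$ such that the following holds for every $u\in K$.

There is a real-analytic and $C$-Lipschitz map $\Psi:\{g\in\cB\,,\ \|g\|_{\cB}<\varepsilon_0\}\to N_*$ such that $\Psi(0)=0$ and, whenever both sides are defined,
\begin{equation}\label{eq.shift}
\Psi(g+\psi)=\Psi(g)+\psi\qquad\text{for}\ \psi\in N_* .
\end{equation}
For $\|g\|_{\cB}<\varepsilon_0$, the problem \eqref{eq.f} has a solution with $\|f\|_{\cX}\leq\varepsilon_1$ if and only if $\Psi(g)=0$.

This solution is unique in that ball. It satisfies $\|f\|_{\cX}\leq C\|g\|_{\cB}$, and $F=\mu+\sqrt\mu f$ satisfies
\[
\int_{\rz^3}\jv^2|F(x,v)-\mu(v)|\,dv\leq Ce^{-\eta\sqrt x}\|g\|_{\cB}\qquad\text{for all}\ x\geq0 .
\]
Finally, $F_b\geq0$ implies $F\geq0$.
\end{theorem}

By \eqref{eq.shift}, $\Psi$ is a submersion. The admissible data thus form an analytic submanifold of $\cB$ of codimension $\kappa$.

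A wall at rest emits a Maxwellian without normal drift. Its distance to $\mu$ is at least of order $|u|$, so that a theorem for a fixed $u$ does not apply to it. The uniformity on $K=[0,1]$ removes this obstacle. For $\rho,\theta>0$ and $U\in\rz^2$, set
\[
M_{\rho,U,\theta}(v)=\rho(2\pi\theta)^{-3/2}\exp\Big(-\frac{v_1^2+|v'-U|^2}{2\theta}\Big).
\]

\begin{theorem}\label{th.evap}
Take $r,\eta,\varepsilon_1$ from Theorem~\ref{th.main} with $K=[0,1]$. There exist $u_0,\delta,C>0$ with the following property. For every $u\in[0,u_0]$ there is exactly one $(\rho,U,\theta)$ within distance $\delta$ of $(1,0,1)$ such that \eqref{eq.F}, with $F_b=M_{\rho,U,\theta}$, has a solution $F=\mu+\sqrt\mu f$ with $\|f\|_{\cX}\leq\varepsilon_1$. Moreover
\[
U=0,\qquad |\rho-1|+|\theta-1|\leq Cu,\qquad F\geq0 .
\]
\end{theorem}

After rescaling, this says that the Mach number of a weak evaporation determines the density and the temperature at infinity in terms of those of the wall.

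\subsection{Guidelines for the reader}

The proof has three steps.
\begin{enumerate}
\item We study $v_1\partial_x+B$ on the half-line, for a coercive $B:\cH\to\cH'$.
\item We solve the linearized problem, in which $L$ has a kernel.
\item We treat the nonlinear term by a contraction.
\end{enumerate}
Two difficulties have to be overcome.
\begin{description}
\item[a)] The equation is quasilinear, so the coefficient $\mathbf{a}*(\sqrt\mu f)$ must be bounded uniformly in $x$. The energy only controls $f(x)$ in $\cT$, and $\cT$ is not contained in $L^1_{loc}$: consider $(v_1\log|v_1|)^{-1}$ near $v_1=0$. We show that $\cY_\alpha$ suffices for every $\alpha<1$, and that $\cE_r$ has traces in such a space for every $r>2$. The passage from $\cE_2$ to $\cE_r$ is made with \v{S}ne\u{\i}berg's theorem.
\item[b)] The operator $L$ has no spectral gap, and at the exceptional Mach numbers the conservation laws do not control $\Pi f$. The weight $w$ is chosen so that conjugating by it is an $O(\eta)$ perturbation. The missing components of $\Pi f$ solve a differential equation, which is integrated from infinity.
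\end{description}
The sections are organized as follows.
\begin{itemize}
\item Section~\ref{se.model} contains the traces and the first step. Reflections with dilations are a classical tool for forward-backward problems (see \cite{BaGr}\cite{Bea}\cite{CuLa}). Improving an exponent by \v{S}ne\u{\i}berg's theorem is known for elliptic, parabolic and nonlocal equations (see \cite{ABES}).
\item Section~\ref{se.landau} estimates the collision operator. Weights which mix $x$ and $v$ were already used in \cite{CLY}.
\item Section~\ref{se.linear} solves the linearized problem. The use of moments follows \cite{BCN}\cite{CGS}, and the auxiliary damping follows \cite{UYY}\cite{LLS}.
\item Theorem~\ref{th.main} is proved in Section~\ref{se.nonlin} and Theorem~\ref{th.evap} in Section~\ref{se.appli}.
\end{itemize}

\section{The model problem on the half-line}\label{se.model}

\subsection{Presentation}

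Functions are complex-valued in this section. Let $\cH_c$ be the space of compactly supported elements of $\cH$. The derivative $v_1\partial_xf$ is defined by
\[
\frac{d}{dx}\langle v_1f,\phi\rangle=\langle v_1\partial_xf,\phi\rangle\quad\text{in}\ \mathcal{D}'(I),\qquad\text{for all}\ \phi\in\cH_c .
\]
Note the inequalities
\begin{equation}\label{eq.elem}
\jv^{-3/2}|X|\leq|X|_v\leq\jv^{-1/2}|X|,\qquad |v|_v\leq\jv^{-1/2}.
\end{equation}
A bounded function $m(v)$ with $|\nabla m|_v\leq C\jv^{-1/2}$ is a bounded multiplier of $\cH$, and hence of $\cH'$. Multiplication by $\jv^{-1}$ is bounded from $\cH$ to $\cH'$. Translations in $v$ are locally uniformly bounded and strongly continuous on $\cH$ and $\cH'$.

The cut-offs $\chi(v/n)$, with $\chi\in\mathcal{C}_0^\infty$ equal to $1$ near $0$, tend strongly to the identity on $\cH$ and $\cH'$. They commute with $v_1\partial_x$. When $f$ has a bounded support in $v$, the function $v_1f$ belongs to $L^r(I;\cH')$, so that $f$ can be truncated, translated and mollified in $x$. Therefore
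\begin{equation}\label{eq.dense}
\mathcal{C}_0^\infty(\overline I;\cH_c)\ \text{is dense in}\ \cE_r(I)\qquad\text{for}\ I=\rz_+\ \text{or}\ I=\rz .
\end{equation}
For $f\in\cE_r$ and $\phi\in\cH_c$, the function $x\mapsto\langle v_1f(x),\phi\rangle$ is continuous on $[0,\infty)$. The homogeneous inflow condition defines the closed subspace
\[
\cE_r^0=\big\{f\in\cE_r\,,\ \langle v_1f,\phi\rangle|_{x=0}=0\ \text{for all}\ \phi\in\cH_c\ \text{vanishing on}\ \{v_1<0\}\big\}.
\]

\subsection{Results}

\begin{proposition}\label{pr.trace}
The space $\cE_2$ is continuously embedded in $\mathcal{C}_b^0([0,\infty);\cT)$, and all $f,h\in\cE_2$ satisfy
\begin{equation}\label{eq.green}
\int_0^\infty\langle v_1\partial_xf,h\rangle+\langle f,v_1\partial_xh\rangle\,dx=-\langle v_1f(0),h(0)\rangle .
\end{equation}
For $r>2$ and $2/r<\alpha<1$, the space $\cE_r$ is continuously embedded in $\mathcal{C}_b^0([0,\infty);\cY_\alpha)$.
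\end{proposition}

In particular, $f\in\cE_2$ belongs to $\cE_2^0$ exactly when $f(0)=0$ on $\{v_1>0\}$.

\begin{theorem}\label{th.iso}
For every $M\geq1$ there exist $r\in(2,3)$ and $C>0$ with the following property. Let $B:\cH\to\cH'$ satisfy $\|B\|\leq M$ and $\Real\langle Bf,f\rangle\geq M^{-1}\|f\|_{\cH}^2$. Then $v_1\partial_x+B$ is an isomorphism
\[
\cE_2^0\to L^2(\rz_+;\cH')\qquad\text{and}\qquad \cE_2^0\cap\cE_r^0\to(L^2\cap L^r)(\rz_+;\cH'),
\]
and both inverses have a norm at most $C$.
\end{theorem}

\subsection{A reflection in the normal velocity}

The next lemma replaces the projection $f\mapsto f(|p|)$ of \cite{Nie} by one which also controls the flux.

\begin{lemma}\label{le.E}
There are bounded operators $E,E^\sharp$ on $\cH$ which preserve $\cH_c$ and satisfy:
\begin{description}
\item[(i)] $\langle v_1Ef,\phi\rangle=\langle v_1f,E^\sharp\phi\rangle$ for $f\in\cH$ and $\phi\in\cH_c$.
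\item[(ii)] $E^2=E$. The function $E^\sharp\phi$ vanishes on $\{v_1<0\}$, and it equals $\phi$ when $\phi$ vanishes there.
\item[(iii)] $\langle v_1Ef,Ef\rangle\geq\frac{9}{25}\int_{v_1>0}v_1|f|^2\,dv$ for $f\in\cH_c$.
\end{description}
\end{lemma}

\begin{proof}
Take $\chi\in\mathcal{C}_0^\infty((-1,1))$ with $0\leq\chi\leq1$ and $\chi(0)=1$. Write $t=v_1$, omit $v'$, and set
\[
Ef(t)=\begin{cases}f(t),&t>0,\\ \chi(t)\big[\frac15f(-t/2)+\frac45f(-2t)\big],&t<0,\end{cases}
\]
\[
E^\sharp\phi(t)=\begin{cases}\phi(t)-\frac45(\chi\phi)(-2t)-\frac15(\chi\phi)(-t/2),&t>0,\\ 0,&t<0.\end{cases}
\]
The traces on the two sides of $t=0$ agree in both formulas. The reflected terms only involve the slab $|v_1|\leq2$. There, the identity $|v\wedge X|^2=|v'\wedge X'|^2+|X_1v'-v_1X'|^2$ shows that $|X|_v^2$ is comparable with
\[
\langle v'\rangle^{-3}\big(|X|^2+|v'|^2|X_1|^2+|v'\wedge X'|^2\big).
\]
This expression does not depend on $v_1$, and it stays comparable when $X_1$ is multiplied by a nonzero constant. Moreover $\chi(v_1)$ is a multiplier of $\cH$. Hence $E$ and $E^\sharp$ are bounded.

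Property (i) is a change of variable and (ii) is read on the formulas. For $k>0$, the map $f\mapsto f(-k\,\cdot)$ has norm $k^{-1}$ from $L^2(\rz_+,|t|dt)$ to $L^2(\rz_-,|t|dt)$. So the flux norm of $Ef$ on $\{t<0\}$ is at most $\frac15\cdot2+\frac45\cdot\frac12=\frac45$ times that of $f$ on $\{t>0\}$. This gives (iii).
\end{proof}

By (i), $E$ acts boundedly on every $\cE_r(I)$.

\subsection{Traces and integration by parts}

\begin{proof}[Proof of Proposition~\ref{pr.trace}]
By \eqref{eq.dense}, it suffices to prove the estimates for $f\in\mathcal{C}_0^\infty([0,\infty);\cH_c)$. For such functions \eqref{eq.green} is obvious.

\noindent\textbf{a)} The function $q(x)=\langle v_1Ef,Ef\rangle$ has the derivative $2\Real\langle v_1\partial_xf,E^\sharp Ef\rangle$. Integrating it from $x$ to infinity and using Lemma~\ref{le.E}(iii) gives
\[
\int_{v_1>0}v_1|f(x)|^2\,dv\leq C\|f\|_{\cE_2}^2 .
\]
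The symmetry $v_1\to-v_1$ preserves the norm of $\cE_2$ and yields the other half of $\|f(x)\|_{\cT}$.

\noindent\textbf{b)} Let $I=[x,x+\ell]$. Let $\bar f$ be the mean of $f$ over $I$, and set $k=f-\bar f$. Then
\[
\|k\|_{L^2(I;\cH)}\leq\|f\|_{L^2(I;\cH)},\qquad \sup_I\|v_1k\|_{\cH'}\leq\ell^{1/2}\|v_1\partial_xf\|_{L^2(I;\cH')}.
\]
The function $q=\langle v_1Ek,Ek\rangle$ satisfies $|q|\leq C\|v_1k\|_{\cH'}\|k\|_{\cH}$ and $|q'|\leq C\|v_1\partial_xf\|_{\cH'}\|k\|_{\cH}$. We use $\sup_I|q|\leq\ell^{-1}\int_I|q|+\int_I|q'|$, the same symmetry as in a), and H\"older's inequality. This gives
\[
\|f(x)-\bar f\|_{\cT}^2\leq C\|f\|_{L^2(I;\cH)}\|v_1\partial_xf\|_{L^2(I;\cH')}\leq C\ell^{1-2/r}\|f\|_{\cE_r}^2 .
\]
We also have $\|\bar f\|_{\cH}^2\leq\ell^{-2/r}\|f\|_{\cE_r}^2$.

\noindent\textbf{c)} For $\ell\leq1$, the decomposition $f(x)=(f(x)-\bar f)+\bar f$ implies
\[
\int_{\ell/2<|v_1|\leq\ell}e^{-|v|^2/4}|f(x)|^2\,dv\leq C\ell^{-1}\|f(x)-\bar f\|_{\cT}^2+C\|\bar f\|_{\cH}^2\leq C\ell^{-2/r}\|f\|_{\cE_r}^2 .
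\]
Multiply by $\ell^\alpha$ and sum over $\ell=2^{-n}$, $n\geq0$. The series converges because $\alpha>2/r$. The region $|v_1|>1$ is controlled by the decomposition with $\ell=1$.
\end{proof}

\subsection{An interpolation argument}

We use \v{S}ne\u{\i}berg's theorem \cite{Sne} in the quantitative form of \cite[Appendix~A]{ABES}.

\medskip
\noindent\emph{Let $(X_0,X_1)$ and $(Y_0,Y_1)$ be interpolation couples of complex Banach spaces, and let $P:X_j\to Y_j$ have a norm at most $M'$ for $j=0,1$. Assume that $P:[X_0,X_1]_{\vartheta}\to[Y_0,Y_1]_{\vartheta}$ has an inverse of norm at most $M'$ for $\vartheta=1/2$. Then it is invertible for all $\vartheta$ in a neighborhood of $1/2$. This neighborhood and a bound for the inverses depend only on $M'$, and the inverses agree on the intersections of their domains.}

\begin{proof}[Proof of Theorem~\ref{th.iso}]
Set $P=v_1\partial_x+B$.

\noindent\textbf{a) The energy space.} For $f\in\cE_2^0$, \eqref{eq.green} gives
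\[
\Real\int_0^\infty\langle Pf,f\rangle\,dx\geq M^{-1}\|f\|_{L^2(\rz_+;\cH)}^2 .
\]
Together with $v_1\partial_xf=Pf-Bf$, this yields $\|f\|_{\cE_2}\leq C\|Pf\|_{L^2(\rz_+;\cH')}$. So the range of $P$ is closed.

Let $h\in L^2(\rz_+;\cH)$ annihilate this range. Test functions supported in $x>0$ give $-v_1\partial_xh+B^*h=0$, whence $h\in\cE_2$. Now apply \eqref{eq.green} with $f=e^{-x}\phi(v)$ and $\phi\in\mathcal{C}_0^\infty(\{v_1<0\})$. It shows that $h(0)=0$ on $\{v_1<0\}$. Then
\[
0=\tfrac12\langle v_1h(0),h(0)\rangle+\Real\int_0^\infty\langle B^*h,h\rangle\,dx
\]
forces $h=0$. This proves the first isomorphism.

\noindent\textbf{b) The scale on the whole line.} Let $B_0:\cH\to\cH'$ be the Riesz isomorphism. As in \cite{Nie}, consider the operator $A_0=B_0^{-1}v_1$ on $\cH$, with the domain $\{f\in\cH\,,\ v_1f\in\cH'\}$. It is the adjoint of its restriction to $\cH_c$, and the cut-offs $\chi(v/n)$ show that $\cH_c$ is a core. Thus $A_0$ is self-adjoint.

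The symbol $m(\xi)=(1+i\xi A_0)^{-1}$ therefore satisfies $\|m(\xi)\|\leq1$ and $\|\xi m'(\xi)\|\leq1$ for $\xi\neq0$. By Mikhlin's theorem for Hilbert-valued functions \cite[Theorem~6.1.6]{BeLo}, $m(D_x)$ is bounded on $L^r(\rz;\cH)$ for $1<r<\infty$. Hence $m(D_x)B_0^{-1}$ is a bounded right inverse of
\[
v_1\partial_x+B_0:\cE_r(\rz)\to L^r(\rz;\cH').
\]
In the same way $-v_1\partial_x+B_0$ is surjective for the conjugate exponent. An integration by parts, justified by \eqref{eq.dense}, then shows that $v_1\partial_x+B_0$ is injective.

We have obtained isomorphisms whose inverses are given by the same formula for all $r$. The interpolation of vector-valued $L^r$ spaces now gives
\begin{equation}\label{eq.scale}
[\cE_{3/2}(\rz),\cE_3(\rz)]_\vartheta=\cE_r(\rz),\qquad \frac1r=\frac{2(1-\vartheta)}{3}+\frac\vartheta3 .
\end{equation}

\noindent\textbf{c) The boundary condition.} For $f\in\cE_r(\rz)$ and $x>0$, set
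\[
(\mathsf{r}f)(x)=f(x)-Ef(-x).
\]
If $\phi\in\cH_c$ vanishes on $\{v_1<0\}$, then $\langle v_1\mathsf{r}f,\phi\rangle$ equals $\langle v_1f,\phi-E^\sharp\phi\rangle=0$ at $x=0$. So $\mathsf{r}$ is bounded from $\cE_r(\rz)$ to $\cE_r^0$.

For $f\in\cE_r^0$, set
\[
(\mathsf{s}f)(x)=f(x)\quad\text{for}\ x>0,\qquad (\mathsf{s}f)(x)=(1-E)f(-x)\quad\text{for}\ x<0 .
\]
For any $\phi\in\cH_c$, the jump of $\langle v_1\mathsf{s}f,\phi\rangle$ at $x=0$ is $\langle v_1f,E^\sharp\phi\rangle|_{x=0}$. It vanishes by Lemma~\ref{le.E}(ii). So $\mathsf{s}$ is bounded from $\cE_r^0$ to $\cE_r(\rz)$.

Since $E^2=E$, we have $\mathsf{r}\mathsf{s}=\mathrm{Id}$. Thus $\cE_r^0$ is a retract of $\cE_r(\rz)$, through maps which do not depend on $r$. It follows that \eqref{eq.scale} also holds for the spaces $\cE_r^0$.

\noindent\textbf{d) Conclusion.} The operator $P$ is bounded from $\cE_r^0$ to $L^r(\rz_+;\cH')$ for all $r$. By a), it is invertible for $r=2$, which corresponds to $\vartheta=1/2$. \v{S}ne\u{\i}berg's theorem makes it invertible for some $r\in(2,3)$ depending only on $M$. The two inverses agree on $L^2\cap L^r$, and this gives the second isomorphism.
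\end{proof}

\section{The Landau operator}\label{se.landau}

From now on, functions are real-valued.

\subsection{Known properties and weights}

The following result is due to Degond-Lemou \cite{DeLe} and Guo \cite[Corollary~1 and Lemma~5]{Guo}. It is proved there for a centered Maxwellian, and a translation gives the present form.

\medskip
\noindent\emph{The operator $L$ is symmetric, its kernel is $N$, and there exists $\delta_0>0$ such that}
\begin{equation}\label{eq.coer}
\langle Lf,f\rangle\geq\delta_0\|f^\perp\|_{\cH}^2\qquad\text{for all}\ f\in\cH .
\end{equation}
We also use the conservation of mass, momentum and energy, which reads $\langle\Gamma(f,f),\psi\rangle=0$ for $\psi\in N$. It extends from $\mathcal{C}_0^\infty$ to $\cH$ by Lemma~\ref{le.tri} below.

For $0\leq\eta\leq1/16$ and $1\leq R\leq\infty$, set $\tau(s)=s/(1+s/R)$ and
\[
w_R=\exp\big(\eta\,\tau(\sqrt{x+\jv^4})\big),\qquad \varrho_R=\exp\big(\eta\,\tau(\sqrt x)\big),\qquad \tilde w_R=w_R/\varrho_R .
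\]
Thus $w_\infty=w$. Since $0<\tau'\leq1$, we have
\begin{equation}\label{eq.w}
\begin{gathered}
1\leq\tilde w_R\leq e^{\eta\jv^2},\qquad |v_1\partial_x\log w_R|\leq\eta\jv^{-1},\\
\nabla_v\log w_R=\beta v\quad\text{with}\quad 0\leq\beta(x,v)\leq2\eta .
\end{gathered}
\end{equation}
By \eqref{eq.elem}, the functions $w_R^{-1}$, $\tilde w_R^{-1}$ and $w_R/w$ are multipliers of $\cH$ and $\cH'$, uniformly in $x$ and $R$. Moreover $w^{-1}$, and $w_R$ for $R<\infty$, preserve the spaces $\cE_r$. The constants of this section do not depend on $x$, $R$ or $\eta$.

\subsection{The bilinear estimate}

\begin{lemma}\label{le.tri}
For every $\alpha\in(0,1)$, there exists $C>0$ such that
\begin{align*}
\|w_R\Gamma(f,w_R^{-1}k)\|_{\cH'}&\leq C\|f\|_{\cY_\alpha}\|k\|_{\cH},\\
\|w_R\Gamma(f,w_R^{-1}k)-\Gamma(f,k)\|_{\cH'}&\leq C\eta\|f\|_{\cY_\alpha}\|k\|_{\cH}.
\end{align*}
\end{lemma}

\begin{proof}
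Set $G=\sqrt\mu f$ and $\zeta=\frac12\tilde v+\nabla_v\log w_R$. For $h\in\cH_c$, an integration by parts gives
\begin{equation}\label{eq.weak}
\langle w_R\Gamma(f,w_R^{-1}k),h\rangle=-\int\big[(\mathbf{a}*G)(\nabla k-k\zeta)-(\mathbf{b}*G)k\big]\cdot(\nabla h+h\zeta)\,dv .
\end{equation}
By \eqref{eq.elem} and \eqref{eq.w},
\[
|\zeta|_v\leq C\jv^{-1/2},\qquad |\zeta-\tfrac12\tilde v|_v\leq2\eta\jv^{-1/2}.
\]
Both claims therefore follow from two estimates, where $X$ and $X'$ are arbitrary vectors in the first one and $X$ is a vector field in the second one:
\begin{align}
|X\cdot(\mathbf{a}*G)(v)X'|&\leq C\|f\|_{\cY_\alpha}|X|_v|X'|_v,\label{eq.a}\\
\int|k|\,|(\mathbf{b}*G)\cdot X|\,dv&\leq C\|f\|_{\cY_\alpha}\|k\|_{\cH}\big\||X|_v\big\|_{L^2}.\label{eq.b}
\end{align}

\noindent\textbf{a)} Set $\Phi=\jv^5|G|$. The Gaussian factor and the condition $\alpha<1$ give
\[
\|\Phi\|_{L^1}+\big\||v_1|^{\alpha/2}\Phi\big\|_{L^2}\leq C\|f\|_{\cY_\alpha}.
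\]
Write $z=v-y$, where $y$ is the variable of the convolution, and take $\sigma=(1-\alpha)/2$. Integrating first in $y'$, we get
\begin{equation}\label{eq.kernel}
\int_{|z|\leq1}|z|^{-2-\sigma}|y_1|^{-\alpha}\,dy\leq C\int_{-1}^1|z_1|^{-\sigma}|v_1-z_1|^{-\alpha}\,dz_1\leq C
\end{equation}
uniformly in $v$, because $\alpha+\sigma<1$.

\noindent\textbf{b)} We have $X\cdot\mathbf{a}(z)X'=|z|^{-3}(z\wedge X)\cdot(z\wedge X')$. For $|z|\geq1$, use
\[
\jv\leq C\langle y\rangle|z|,\qquad |z\wedge X|\leq|v\wedge X|+|y||X|.
\]
For $|z|\leq1$, use $\jv\leq C\langle y\rangle$ and \eqref{eq.elem}. This gives
\[
|X\cdot\mathbf{a}(z)X'|\leq C\langle y\rangle^5\big(1+1_{|z|\leq1}|z|^{-1}\big)|X|_v|X'|_v .
\]
By the Cauchy-Schwarz inequality and \eqref{eq.kernel}, $\int_{|z|\leq1}|z|^{-1}\Phi(y)\,dy\leq C\|f\|_{\cY_\alpha}$. This proves \eqref{eq.a}.

\noindent\textbf{c)} The same two cases give
\[
|\mathbf{b}(z)\cdot X|\leq C\langle y\rangle^3\big(\jv^{-1/2}+1_{|z|\leq1}|z|^{-2}\jv^{-3/2}\big)|X|_v .
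\]
The first term contributes at most $C\|\Phi\|_{L^1}\|k\|_{\cH}\||X|_v\|_{L^2}$. For the second one, the Cauchy-Schwarz inequality and \eqref{eq.kernel} give
\[
\Big(\int_{|z|\leq1}|z|^{-2}\Phi(y)\,dy\Big)^2\leq C\int|v-y|^{-2}|y_1|^\alpha\Phi(y)^2\,dy .
\]
Multiply this by $\jv^{-3}k(v)^2$ and integrate in $v$. Hardy's inequality yields
\[
\int|v-y|^{-2}\jv^{-3}k(v)^2\,dv\leq4\|\nabla(\jv^{-3/2}k)\|_{L^2}^2\leq C\|k\|_{\cH}^2
\]
uniformly in $y$, and \eqref{eq.b} follows.
\end{proof}

\subsection{Conjugation of the linearized operator}

Since $\cH\subset\cY_\alpha$, Lemma~\ref{le.tri} with $\eta=0$ shows that $L:\cH\to\cH'$ is bounded. By \eqref{eq.coer}, $L+\Pi$ is coercive on $\cH$.

\begin{lemma}\label{le.conj}
We have $\|w_RLw_R^{-1}-L\|_{\cH\to\cH'}\leq C\eta$.

Let $\phi$ be the product of $\sqrt\mu$ by a polynomial, with $\Pi\phi=0$. Then there is a unique $\hat\phi\in\cH$ such that $L\hat\phi=\phi$ and $\Pi\hat\phi=0$. It satisfies $\jv^n\hat\phi\in L^2$ for all $n$.
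\end{lemma}

\begin{proof}
The term $\Gamma(\sqrt\mu,\cdot)$ of $L$ is handled by Lemma~\ref{le.tri}. For the other term, recall that $\varrho_R$ does not depend on $v$, so that
\[
w_R\Gamma(w_R^{-1}f,\sqrt\mu)=w_R\Gamma\big(\tilde w_R^{-1}f,\,w_R^{-1}(\tilde w_R\sqrt\mu)\big).
\]
By \eqref{eq.w},
\[
\|(\tilde w_R^{-1}-1)f\|_{\cY_{1/2}}\leq C\eta\|f\|_{\cH},\qquad \|(\tilde w_R-1)\sqrt\mu\|_{\cH}\leq C\eta .
\]
Lemma~\ref{le.tri} and bilinearity now give the first statement.

For the second one, take $\hat\phi=(L+\Pi)^{-1}\phi$. Testing the equation with $N$ gives $\Pi\hat\phi=0$. Fix $x=0$ and $R<\infty$. The function $h=w_R\hat\phi$ solves
\[
(L+\Pi)h=w_R\phi+\Pi h+(L-w_RLw_R^{-1})h .
\]
The first two terms on the right are bounded in $\cH'$ uniformly in $R$, because $\phi$ and the $\psi_j$ have a Gaussian decay. For a small $\eta>0$, the last term is absorbed. Letting $R\to\infty$ gives $e^{\eta\jv^2}\hat\phi\in\cH$.
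\end{proof}

\section{The linearized layer}\label{se.linear}

\subsection{Result}

Fix the exponent $r\in(2,3)$ given by Theorem~\ref{th.iso} for the operators $B=L+\Pi$, $u\in K$. We consider the problem
\begin{equation}\label{eq.lin}
v_1\partial_xf+Lf=S,\qquad f(0)=g-\psi\ \text{on}\ \{v_1>0\},
\end{equation}
where the unknowns are $f\in\cE_2$ and $\psi\in N_*$. The source always satisfies $\langle S(x),\psi_j\rangle=0$ for all $j$ and almost all $x$. In this section $\|f\|$ is the norm of $L^2(\rz_+;\cH)$, and $\|S\|'$ is the norm of $L^2(\rz_+;\cH')$.

\begin{theorem}\label{th.lin}
There exist $\eta\in(0,1/16]$ and $C>0$ with the following property. If
\[
\cN=\|g\|_{\cB}+\|\langle x\rangle wS\|'+\|wS\|_{L^r(\rz_+;\cH')}
\]
is finite, then \eqref{eq.lin} has a unique solution $(f,\psi)\in\cE_2\times N_*$. It satisfies $f\in\cX$ and $\|f\|_{\cX}+\|\psi\|_{L^2}\leq C\cN$.
\end{theorem}

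Boundary values are lifted as follows. If $\jv^2k\in H^1(\{v_1>0\})$, then the function
\begin{equation}\label{eq.lift}
e^{-x}k(|v_1|,v')
\end{equation}
belongs to $\cE_2\cap\cE_r$. This applies to $k=g-\psi$ and to $k=w(0,\cdot)(g-\psi)$.

\subsection{The moments}

We use the weak norm $\|f\|_*=\|\jv^{-3}f\|_{L^2}$, for which $\Pi$ is bounded.

\begin{lemma}\label{le.mom}
Let $f\in\cE_2$ solve $v_1\partial_xf+Lf=S$, with $\|\langle x\rangle S\|'<\infty$. Then $\Pi(v_1f(x))=0$ for all $x\geq0$. For every bounded nondecreasing function $\varrho(x)>0$,
\[
\|\varrho\,\Pi f\|\leq C\Big(\int_0^\infty\varrho^2\|f^\perp\|_*^2\,dx\Big)^{1/2}+C\|x\varrho S\|',
\]
where $C$ does not depend on $\varrho$.
\end{lemma}

\begin{proof}
After a cut-off in $v$, the equation can be tested with any $\phi\in\cH$ such that $\jv^{3/2}\phi\in L^2$.

\noindent\textbf{a)} Testing with $\psi_j$ shows that $\langle v_1f,\psi_j\rangle$ is constant. It is square integrable, so it vanishes. With $f_j=\langle f,\psi_j\rangle$, this means
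\[
(u+c_j)f_j=-\langle v_1f^\perp,\psi_j\rangle .
\]
Let $J$ be the set of indices $j$ such that $-c_j$ is the left endpoint of the interval of \eqref{eq.table} which contains $K$. It is empty for the first interval. For $j\notin J$, the factor $|u+c_j|$ is bounded from below on $K$. Hence $|f_j|\leq C\|f^\perp\|_*$ for these indices.

\noindent\textbf{b)} For $j\in J$, the number $\epsilon=u+c_j$ is nonnegative and does not depend on $j$. The functions $\phi_j=(v_1-\epsilon)\psi_j$ are linearly independent and orthogonal to $N$. Let $\hat\phi_j$ be given by Lemma~\ref{le.conj}, and set
\[
m_j=\langle v_1f,\hat\phi_j\rangle,\qquad G_{ij}=\langle L\hat\phi_j,\hat\phi_i\rangle=\langle v_1\psi_j,\hat\phi_i\rangle\qquad(i,j\in J).
\]
The matrix $G$ is symmetric and positive definite. By translation invariance, it does not depend on $u$. Decomposing $f=\sum_jf_j\psi_j+f^\perp$ and using a), we obtain
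\begin{equation}\label{eq.mG}
\big|m-G(f_j)_{j\in J}\big|\leq C\|f^\perp\|_* .
\end{equation}

\noindent\textbf{c)} By a), $\langle Lf,\hat\phi_j\rangle=\langle f,\phi_j\rangle=-\epsilon f_j$. Testing the equation with $\hat\phi_j$ thus gives $m_j'=\epsilon f_j+\langle S,\hat\phi_j\rangle$. With \eqref{eq.mG}, this becomes
\[
m'=\epsilon G^{-1}m+e,\qquad |e|\leq C\epsilon\|f^\perp\|_*+C\|S\|_{\cH'} .
\]
The function $m$ belongs to $H^1(\rz_+)$, so it vanishes at infinity. Since $\epsilon\geq0$ and $\varrho$ is nondecreasing, there is $\gamma>0$ such that
\[
\varrho(x)|m(x)|\leq C\int_x^\infty\epsilon e^{-\gamma\epsilon(y-x)}\varrho(y)\|f^\perp(y)\|_*\,dy+C\int_x^\infty\varrho(y)\|S(y)\|_{\cH'}\,dy .
\]
The kernel of the first integral has an $L^1$ norm at most $1/\gamma$, so Young's inequality applies. The second integral is estimated by Hardy's inequality $\|\int_x^\infty k\|_{L^2}\leq2\|xk\|_{L^2}$. We conclude with \eqref{eq.mG} and a).
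\end{proof}

\subsection{The problem in the energy space}

\begin{proposition}\label{pr.energy}
Assume that $\cN_0=\|g\|_{\cB}+\|\langle x\rangle S\|'$ is finite. Then \eqref{eq.lin} has a unique solution in $\cE_2\times N_*$, and
\begin{equation}\label{eq.apriori}
\|f\|_{\cE_2}+\|\psi\|_{L^2}\leq C\cN_0 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Estimate and uniqueness:} Let $(f,\psi)$ be a solution. Lemma~\ref{le.mom} gives $\langle v_1f(0),\psi\rangle=0$, and $\langle v_1\psi,\psi\rangle\geq0$ by the choice of $N_*$. Therefore
\[
\langle v_1f(0),f(0)\rangle\leq\langle v_1(f(0)+\psi),f(0)+\psi\rangle\leq\int_{v_1>0}v_1g^2\,dv .
\]
With \eqref{eq.green}, \eqref{eq.coer} and $\langle S,f\rangle=\langle S,f^\perp\rangle$, we obtain
\[
\delta_0\|f^\perp\|^2\leq\tfrac12\int_{v_1>0}v_1g^2\,dv+\|S\|'\|f^\perp\| .
\]
Hence $\|f^\perp\|\leq C\cN_0$. Lemma~\ref{le.mom} with $\varrho=1$ bounds $\|\Pi f\|$, and the equation bounds $\|v_1\partial_xf\|'$.

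Finally $\psi=g-f(0)$ on $\{v_1>0\}$. On $N$, the flux norm over this half-space is equivalent to the $L^2$ norm, uniformly for $u\in K$. So Proposition~\ref{pr.trace} bounds $\psi$. This proves \eqref{eq.apriori} and the uniqueness.

\noindent\textbf{Existence when $u\notin\{-c,0,c\}$:} The operator $B=L+v_1\Pi v_1$ is bounded from $\cH$ to $\cH'$. It is coercive by \eqref{eq.coer}, because $\Pi v_1$ is injective on $N$. For every $\psi\in N_*$, Theorem~\ref{th.iso} and \eqref{eq.lift} provide a unique $f\in\cE_2$ such that
\[
v_1\partial_xf+Bf=S,\qquad f(0)=g-\psi\ \text{on}\ \{v_1>0\}.
\]
The moments $n_j=\langle v_1f,\psi_j\rangle$ solve $n_j'+(u+c_j)n_j=0$. They are square integrable, so $n_j=0$ when $u+c_j<0$. It remains to choose $\psi$ so that the $\kappa$ numbers $n_j(0)$ with $u+c_j>0$ vanish. Indeed, we then have $Bf=Lf$, and $(f,\psi)$ solves \eqref{eq.lin}.

These numbers define an affine map from $N_*$ to $\rz^\kappa$. An element $\psi$ of the kernel of its linear part gives a solution of \eqref{eq.lin} with $S=0$ and $g=0$. It vanishes by uniqueness. Since $\dim N_*=\kappa$, the affine map is bijective.

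\noindent\textbf{Existence when $u\in\{-c,0,c\}$:} Take $u_n\downarrow u$ with $u<u_n\leq u+1$. The constant of \eqref{eq.apriori} is uniform on $[u,u+1]$, because $c>1$. The translated source
\[
S_n(x,v)=S\big(x,v-(u_n-u)e_1\big)
\]
is orthogonal to the space $N$ associated with $u_n$. Solve \eqref{eq.lin} for $u_n$, $S_n$ and $g$. Along a subsequence, the solutions converge weakly in $\cE_2$ and their correctors converge to some $\psi\in N_*$.

The operators $L$ associated with $u_n$ are translates of one another, so they converge strongly from $\cH$ to $\cH'$. The trace at $x=0$ is weakly continuous. The limit therefore solves \eqref{eq.lin}.
\end{proof}

\subsection{Decay and higher integrability}

\begin{proof}[Proof of Theorem~\ref{th.lin}]
Since $\cN_0\leq C\cN$, Proposition~\ref{pr.energy} gives a unique solution $(f,\psi)$, with $\|\psi\|_{L^2}\leq C\cN$. The constants below do not depend on $\eta$ or $R$.

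\noindent\textbf{a) The weighted energy.} For $R<\infty$, the function $h=w_Rf$ belongs to $\cE_2$ and solves
\begin{equation}\label{eq.h}
v_1\partial_xh+Lh=w_RS+\cR h,\qquad \cR=v_1\partial_x\log w_R+L-w_RLw_R^{-1}.
\end{equation}
By \eqref{eq.w} and Lemma~\ref{le.conj}, $\|\cR\|_{\cH\to\cH'}\leq C\eta$ for every $x$. The inflow value of $h$ is $w_R(0,\cdot)(g-\psi)$, whose flux norm is at most $C\cN$. So \eqref{eq.green} and \eqref{eq.coer} give
\[
\|h^\perp\|^2\leq C\big(\cN^2+\cN\|h\|+\eta\|h\|^2\big).
\]
Next, $\varrho_Rf=\tilde w_R^{-1}h$ and $0\leq1-\tilde w_R^{-1}\leq\eta\jv^2$. Hence $\|\varrho_Rf-h\|_*\leq\eta\|h\|_{\cH}$ for every $x$. Lemma~\ref{le.mom} with $\varrho=\varrho_R$ then yields
\[
\|\Pi h\|\leq C\big(\|h^\perp\|+\eta\|h\|+\cN\big).
\]
For $\eta$ small enough, these two inequalities imply $\|h\|\leq C\cN$.

Let $R\to\infty$. The function $h=wf$ belongs to $L^2(\rz_+;\cH)$ and solves \eqref{eq.h} with $R=\infty$. Thus $\|h\|_{\cE_2}\leq C\cN$.

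\noindent\textbf{b) The finite rank term.} Split the integral $\langle h,\psi_j\rangle$ at $|v_1|=\ell$. For every $\ell>0$,
\[
|\langle h,\psi_j\rangle|\leq C\ell^{1/2}\|h\|_{\cH}+\ell^{-1/2}\|h\|_{\cT},
\]
whence $|\langle h,\psi_j\rangle|^4\leq C\|h\|_{\cH}^2\|h\|_{\cT}^2$. By Proposition~\ref{pr.trace}, $\Pi h$ is bounded by $C\cN$ in $(L^2\cap L^4)(\rz_+;\cH')$. The same bound holds in $L^r(\rz_+;\cH')$, since $2<r<3$.

\noindent\textbf{c) The exponent $r$.} Set $P=v_1\partial_x+L+\Pi-\cR$. For $\eta$ small enough, a Neumann series shows that both isomorphisms of Theorem~\ref{th.iso} hold for $P$. We now fix $\eta$.

Let $h_0$ be the lift \eqref{eq.lift} of $w(0,\cdot)(g-\psi)$. Then $h-h_0\in\cE_2^0$ and
\[
P(h-h_0)=wS+\Pi h-Ph_0 .
\]
The right-hand side is bounded by $C\cN$ in $(L^2\cap L^r)(\rz_+;\cH')$. So this equation has a solution in $\cE_2^0\cap\cE_r^0$, which equals $h-h_0$ by uniqueness in $\cE_2^0$. This proves $\|f\|_{\cX}\leq C\cN$.
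\end{proof}

\section{The nonlinear layer}\label{se.nonlin}

The parameters $r$ and $\eta$ are now fixed. Choose $\alpha\in(2/r,1)$ and write $\cY=\cY_\alpha$. Since $w\geq e^{\eta\sqrt x}$, Proposition~\ref{pr.trace} gives
\begin{equation}\label{eq.decay}
\|f(x)\|_{\cY}\leq Ce^{-\eta\sqrt x}\|f\|_{\cX}\qquad\text{for all}\ x\geq0 .
\end{equation}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem~\ref{th.main}, except for the sign of $F$]
By Lemma~\ref{le.tri} and \eqref{eq.decay}, all $f,k\in\cX$ satisfy
\[
\|w\Gamma(f,k)(x)\|_{\cH'}\leq Ce^{-\eta\sqrt x}\|f\|_{\cX}\|wk(x)\|_{\cH}.
\]
The factor $e^{-\eta\sqrt x}$ absorbs the factor $\langle x\rangle$ in $\cN$. Moreover $\Gamma(f,k)+\Gamma(k,f)$ is orthogonal to $N$. So $\frac12(\Gamma(f,k)+\Gamma(k,f))$ is a bounded bilinear map from $\cX\times\cX$ to the space of sources of Theorem~\ref{th.lin}. Let $C_2$ be a bound for its norm.

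Denote the solution of \eqref{eq.lin} by $(\mathcal{G}_1(g,S),\mathcal{G}_2(g,S))$, and let $C_1$ be the constant of Theorem~\ref{th.lin}. Take
\[
0<\varepsilon_1\leq\frac{1}{4C_1C_2},\qquad \varepsilon_0=\frac{\varepsilon_1}{2C_1}.
\]
For $\|g\|_{\cB}<\varepsilon_0$, the map $f\mapsto\mathcal{G}_1(g,\Gamma(f,f))$ sends the closed ball of radius $\varepsilon_1$ of $\cX$ into its interior. Its Lipschitz constant on this ball is at most $1/2$. Its fixed point $f_g$ is a $2C_1$-Lipschitz function of $g$, with $f_0=0$. It is real-analytic in $g$ by the implicit function theorem. Set
\[
\Psi(g)=\mathcal{G}_2\big(g,\Gamma(f_g,f_g)\big).
\]
Then $(f_g,\Psi(g))$ is the only pair $(f,\psi)\in\cX\times N_*$ such that $\|f\|_{\cX}\leq\varepsilon_1$ and
\[
v_1\partial_xf+Lf=\Gamma(f,f),\qquad f(0)=g-\psi\ \text{on}\ \{v_1>0\}.
\]
This characterization implies \eqref{eq.shift}. It also shows that \eqref{eq.f} has a solution in the ball exactly when $\Psi(g)=0$, and that this solution is $f_g$. The decay of $F-\mu$ follows from \eqref{eq.decay} and $\int\jv^2\sqrt\mu|f|\,dv\leq C\|f\|_{\cY}$.
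\end{proof}

\subsection{Positivity}

The next proposition completes the proof of Theorem~\ref{th.main}, after decreasing $\varepsilon_1$ and $\varepsilon_0$ if necessary.

\begin{proposition}
If $\varepsilon_1$ is small enough, every solution of \eqref{eq.f} with $\|f\|_{\cX}\leq\varepsilon_1$ and $F_b\geq0$ satisfies $F\geq0$.
\end{proposition}

\begin{proof}
Set $\varphi=\sqrt\mu+f$ and $h=\max(-\varphi,0)$. Where $h>0$, we have $h\leq|f|$ and $\sqrt\mu<|f|$. Since $|\nabla\sqrt\mu|_v\leq C\jv^{-1/2}\sqrt\mu$, this gives $\|h\|_{\cH}\leq C\|f\|_{\cH}$.

\noindent\textbf{a)} We claim that
\begin{equation}\label{eq.chain}
2\int_0^\infty\langle v_1\partial_xf,h\rangle\,dx=\langle v_1h(0),h(0)\rangle .
\end{equation}
For $f\in\mathcal{C}_0^\infty([0,\infty);\cH_c)$, this follows from $\partial_x(h^2)=-2h\partial_xf$. In general, approximate $f$ in $\cE_2$ by such functions. The corresponding functions $h$ converge weakly in $L^2(\rz_+;\cH)$, and their traces converge in $\cT$. So \eqref{eq.chain} passes to the limit. Its right-hand side is nonpositive, because $h(0)=0$ on $\{v_1>0\}$.

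\noindent\textbf{b)} Since $\Gamma(\sqrt\mu,\sqrt\mu)=0$, the equation reads $v_1\partial_xf=\Gamma(\varphi,\varphi)$. By \eqref{eq.weak}, $\Gamma$ is local in its second argument. Hence
\begin{align*}
\langle v_1\partial_xf,h\rangle=-\langle\Gamma(\varphi,h),h\rangle
&=\langle Lh,h\rangle+\langle\Gamma(h,\sqrt\mu),h\rangle-\langle\Gamma(f,h),h\rangle\\
&\geq\Big(\frac{\delta_0}{2}-C\varepsilon_1\Big)\|h\|_{\cH}^2-C\|h\|_{\cY}\|h\|_{\cH}.
\end{align*}
Here we used \eqref{eq.coer}, Lemma~\ref{le.tri}, \eqref{eq.decay} and $\|\Pi h\|_{\cH}\leq C\|h\|_{\cY}$.

\noindent\textbf{c)} For a fixed $x$, the function $h$ vanishes outside the set $A=\{|f|>\sqrt\mu\}$, and
\[
\int_A|v_1|^\alpha e^{-2|v|^2}\,dv\leq C\|f\|_{\cY}^2\leq C\varepsilon_1^2 .
\]
The H\"older and Sobolev inequalities give
\[
\|h\|_{\cY}^2\leq\big\|1_A\jv^4e^{-|v|^2/4}\big\|_{L^{3/2}}\big\|\jv^{-3/2}h\big\|_{L^6}^2\leq C\big\|1_A\jv^4e^{-|v|^2/4}\big\|_{L^{3/2}}\|h\|_{\cH}^2 .
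\]
By absolute continuity, the $L^{3/2}$ norm tends to $0$ with $\varepsilon_1$, uniformly in $A$. For a small $\varepsilon_1$, b) therefore gives $\langle v_1\partial_xf,h\rangle\geq\frac{\delta_0}{4}\|h\|_{\cH}^2$. With a), we obtain $h=0$.
\end{proof}

\section{Application}\label{se.appli}

\subsection{Evaporation from a wall at rest}

\begin{proof}[Proof of Theorem~\ref{th.evap}]
We write $\mu_u$ and $\Psi_u$ to show the dependence on $u\in[0,1]$. For $\omega=(\rho-1,U_2,U_3,\theta-1)$, the inflow datum is
\[
g(\omega,u)=\frac{M_{\rho,U,\theta}-\mu_u}{\sqrt{\mu_u}}\Big|_{v_1>0}.
\]
It is a smooth $\cB$-valued function near $(\omega,u)=(0,0)$. The formula
\[
\iota_u\omega=\Big(\omega_1+\omega_2v_2+\omega_3v_3+\omega_4\frac{|\tilde v|^2-3}{2}\Big)\sqrt{\mu_u}
\]
defines an isomorphism from $\rz^4$ onto $N_*$, with uniform bounds. Write
\[
g(\omega,u)=\iota_u\omega+e(\omega,u).
\]
Then $e$ is smooth, $e(0,0)=0$ and $\partial_\omega e(0,0)=0$.

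For small $|\omega|$ and $u$, both $g$ and $e$ have a norm less than $\varepsilon_0$. By \eqref{eq.shift}, the solvability condition $\Psi_u(g)=0$ is then equivalent to
\[
\omega=-\iota_u^{-1}\Psi_u\big(e(\omega,u)\big).
\]
The maps $\Psi_u$ are uniformly Lipschitz and vanish at $0$. For small $\delta$ and $u_0$, the right-hand side is thus $\frac12$-Lipschitz on $\{|\omega|\leq\delta\}$. Its value at $\omega=0$ has a norm at most $Cu$, and $Cu\leq\delta/2$ after decreasing $u_0$. So there is a unique solution $\omega$, and $|\omega|\leq2Cu$.

The rotation $v'\to-v'$ preserves the equation, the Maxwellian $\mu_u$ and the norm of $\cX$. It changes $U$ into $-U$, so uniqueness gives $U=0$. The sign of $F$ is given by Theorem~\ref{th.main}.
\end{proof}

\subsection{Comments}

Like \cite{UYY}, Theorem~\ref{th.main} concerns small data, and uniqueness holds in a weighted ball. Three further questions are not settled here.
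\begin{itemize}
\item The estimates are uniform when $u$ decreases to $-c$, $0$ or $c$. When $u$ increases to one of these values, the sign of $\epsilon$ in Lemma~\ref{le.mom} is reversed and the radius $\varepsilon_0$ may shrink. In particular, weak condensation on a wall at rest is not covered.
\item We do not prove that the rate $e^{-\eta\sqrt x}$ is optimal.
\item The Boltzmann equation without angular cut-off would require analogues of Lemmas~\ref{le.E}, \ref{le.tri} and~\ref{le.conj} for its own energy space.
\end{itemize}

\end{document}
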